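\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts, amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dxi}{\,{\rm d}\xi}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\E}{\mathcal{E}^{\{M_p\}}}
\newcommand{\Ed}{\mathcal{E}'^{\{M_p\}}}
\newcommand{\B}{\mathcal{B}^{\{M_p\}}}
\newcommand{\G}{\mathcal{G}^{\{M_p\}}}

\begin{document}
\title[The embedding theorem for infrahyperfunctions]{A short proof of the embedding theorem for infrahyperfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

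\begin{abstract}
Debrouwere, Vernaeve, and Vindas embedded the infrahyperfunctions of class $\{M_p\}$, and in particular the hyperfunctions, into a sheaf of differential algebras while preserving the product of functions of class $\{M_p\}$. We derive their theorem, including the sheaf property of the algebras, from one elementary approximation estimate. Sections are patched by an explicit series rather than by solving a vector-valued Cousin problem, and injectivity comes from an orthogonality relation. The proof also shows that one of their hypotheses on the weight sequence can be dropped.
\end{abstract}
\maketitle

\section{Introduction}
Colombeau's algebras \cite{Colombeau} allow one to multiply distributions without changing the product of smooth functions. M.\ Oberguggenberger \cite[Prob.\ 27.2]{Ober} asked for a counterpart in which hyperfunctions and real analytic functions take over these two roles. An early step in dimension one is due to S.\ Pilipovi\'c \cite{Pil}. The question was answered by A.\ Debrouwere, H.\ Vernaeve, and J.\ Vindas \cite[Thm.\ 5.8]{DVV}. For a quasianalytic weight sequence $M_p$, they embedded H\"ormander's sheaf $\B$ of infrahyperfunctions \cite{Hormander} into a sheaf of differential algebras $\G$. Their embedding commutes with ultradifferential operators and is multiplicative on functions of class $\{M_p\}$. Hyperfunctions correspond to $M_p=p!$.

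There are two main difficulties, both caused by the lack of cut-off functions in the class. The first is to show that $\G$ is a sheaf. In \cite{DVV} this is reduced to the Cousin problem for vector-valued quasianalytic functions. The solution of that problem \cite{DV} rests on the functor $\operatorname{Proj}^1$, on the dual interpolation estimate for real analytic functions, and on a theorem of Doma\'nski about $\varepsilon$-products of $(PLS)$-spaces. It involves the invariant $(\underline{DN})$, which forces an extra condition $(M.2)^*$ on $M_p$. The second difficulty is to show that regularization does not shrink the support of a quasianalytic functional. For this, \cite{DVV} uses a projective description of the Roumieu topology, an auxiliary weight sequence, and an operator built from a series of cut-offs. A multivariable Gorny inequality and a proof of softness complete the argument. Later work treats periodic ultradistributions \cite{D} and gives a harmonic function approach to supports of quasianalytic functionals \cite{DV2}, but we know of no other proof of the embedding theorem.

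Our goal is to prove the theorem, for the same algebras and the same embedding, with none of these tools and without $(M.2)^*$. We take from the literature only the definitions of the objects in the statement. The proof rests on one estimate for $\psi\ast\theta_n-\psi$, where $(\theta_n)_n$ is the mollifier sequence (Proposition \ref{approx}). Given this estimate, local representatives $\psi_{j,n}$ are patched by the formula
$$
f_n=\sum_{j}(\phi_j\ast\theta_n)\,(\psi_{j,n}\ast\theta_{N_jn}),
$$
where $(\phi_j)_j$ is an ordinary smooth partition of unity and the integers $N_j$ grow fast enough. The statement about supports follows because $f\ast(\theta_{r(n+1)}-\theta_{rn})$ is orthogonal to $\psi\ast\theta_n$ for a suitable fixed $r$.

Several ingredients are borrowed. The mollifier sequences come from \cite{DVV}. Proposition \ref{approx} is a uniform version of \cite[Lemma 5.5]{DVV}, proved with the cut-off technique of Ehrenpreis and H\"ormander \cite[Thm.\ 1.4.2 and Sect.\ 8.4]{Hormander2}. Mollifying a representative again at a finer scale is the device behind the softness result \cite[Prop.\ 5.7]{DVV}. Summing regularizations at ever finer scales is an idea from Whitney's approximation theorem \cite[Lemma 6]{Whitney}. The decomposition into frequency shells goes back to \cite[Thm.\ 3.4]{Hormander} and is also used in \cite[Prop.\ 5.4]{DVV}. What we add is the patching formula and the direct use of orthogonality.

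Section \ref{sect-prelim} recalls the linear spaces involved, and Section \ref{sect-moll} contains the estimates for mollifier sequences. We prove that $\G$ is a sheaf in Section \ref{sect-sheaf} and obtain the embedding, Theorem \ref{main}, in Section \ref{sect-emb}.

\section{Quasianalytic functionals and infrahyperfunctions}\label{sect-prelim}
This section collects definitions, in the notation of \cite{DVV}. Throughout, $(M_p)_{p\in\N_0}$ is a positive sequence with $M_0=1$ and $m_p:=M_p/M_{p-1}\to\infty$ that satisfies, for certain constants $A,H,C_0,h_0\geq1$,
\begin{itemize}
\item[$(M.1)$] $M_p^2\leq M_{p-1}M_{p+1}$, $p\in\N$,
\item[$(M.2)$] $M_{p+q}\leq AH^{p+q}M_pM_q$, $p,q\in\N_0$,
\item[$(QA)$] $\sum_{p\geq1}1/m_p=\infty$,
\item[$(NE)$] $p!\leq C_0h_0^pM_p$, $p\in\N_0$.
\end{itemize}
The function $M(t)=\sup_{p\in\N_0}\log(t^p/M_p)$, $t>0$, is nonnegative and nondecreasing, and $e^{M(t)}$ grows faster than any power of $t$. Condition $(M.1)$ gives $M_pM_q\leq M_{p+q}$, and $(M.2)$ gives
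\begin{equation}\label{M2}
2M(t)\leq M(Ht)+\log A,\qquad t>0.
\end{equation}
The letter $C$ denotes constants that may change from line to line and never depend on the sequence index $n$. We write $K\Subset\Omega$ if $K$ is a compact subset of $\Omega$.

Put $M_\alpha=M_{|\alpha|}$. For $X\subseteq\R^d$, $h>0$, and smooth $\varphi$, let
$$
\|\varphi\|_{X,h}=\sup_{\alpha\in\N_0^d}\sup_{x\in X}\frac{|\varphi^{(\alpha)}(x)|}{h^{|\alpha|}M_\alpha}\in[0,\infty].
$$
Leibniz' rule and $(M.2)$, respectively, yield
\begin{equation}\label{rules}
\|\varphi\psi\|_{X,h+k}\leq\|\varphi\|_{X,h}\|\psi\|_{X,k},\qquad
\|\varphi^{(\alpha)}\|_{X,Hh}\leq A(Hh)^{|\alpha|}M_\alpha\|\varphi\|_{X,h}.
\end{equation}
If the compact set $L$ is regular (the closure of its interior), $\mathcal{E}^{M_p,h}(L)$ consists of the $\varphi\in C^\infty(L)$ with $\|\varphi\|_{L,h}<\infty$. The spaces of functions of class $\{M_p\}$ on an open set $\Omega$ and of germs on a compact set $K$ are
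$$
\E(\Omega)=\varprojlim_{L\Subset\Omega}\varinjlim_{h\to\infty}\mathcal{E}^{M_p,h}(L),\qquad
\E[K]=\varinjlim_{\Omega\supseteq K}\E(\Omega).
$$
Thus a linear form on $\E[K]$ is continuous exactly when it is bounded on $\mathcal{E}^{M_p,h}(L)$ for all regular compact neighborhoods $L$ of $K$ and all $h>0$.

The space $\E(\R^d)$ is dense in $\E(\Omega)$ and in $\E[K]$ (this also follows from Proposition \ref{approx}). The duals $\Ed(\Omega)$ and $\Ed[K]$ are therefore subspaces of the space $\Ed(\R^d)$ of \emph{quasianalytic functionals}. Each such functional $f$ belongs to some $\Ed[K]$, and $K$ is then called a \emph{carrier} of $f$. In this case, for every compact neighborhood $L$ of $K$ and every $h>0$,
\begin{equation}\label{carrier}
|\langle f,\varphi\rangle|\leq C_{L,h}\|\varphi\|_{L,h},\qquad\varphi\in\E(\R^d).
\end{equation}

An \emph{ultradifferential operator of class $\{M_p\}$} is a series $P(D)=\sum_\alpha a_\alpha D^\alpha$ with $\sup_\alpha|a_\alpha|h^{|\alpha|}M_\alpha<\infty$ for every $h>0$. By \eqref{rules},
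\begin{equation}\label{PD}
\|P(D)\varphi\|_{X,Hh}\leq C_h\|\varphi\|_{X,h}.
\end{equation}
It acts on functionals by $\langle P(D)f,\varphi\rangle=\langle f,P(-D)\varphi\rangle$.

The sheaf $\B$ of \emph{infrahyperfunctions of class $\{M_p\}$}, introduced in \cite[Sect.\ 6]{Hormander}, is the flabby sheaf on $\R^d$ whose global sections with support in $K$ form the space $\Ed[K]$, for every compact $K$. The inclusion of smooth functions into $\B$ and the action of $P(D)$ on $\B$ are the sheaf morphisms that extend the natural mappings on compactly supported sections.

Let $f\in\B(\Omega)$ and let $U\subseteq\Omega$ be open and bounded. By flabbiness, the section equal to $f$ on $U$ and to $0$ on $\R^d\setminus\overline U$ extends to $\R^d$. Hence there is $g\in\Ed(\R^d)$ with $g_{|U}=f_{|U}$. We say that such a $g$ \emph{represents $f$ on $U$}.

\section{Approximation by mollifier sequences}\label{sect-moll}
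We now introduce the regularizing kernels and prove the estimates on which the rest of the article depends. Our Fourier transform is $\widehat\varphi(\xi)=\mathcal F\varphi(\xi)=\int\varphi(x)e^{-ix\xi}\dx$.

Let $r\in\N$ and let $(\chi_n)_{n\in\N}$ be a bounded sequence of even functions in $\mathcal D(B(0,r))$, with $0\leq\chi_n\leq1$ and $\chi_n=1$ on $\overline B(0,1)$. Define even entire functions $\theta_n$ by $\widehat{\theta_n}(\xi)=\chi_n(\xi/n)$. We call $(\theta_n)_n$ a \emph{mollifier sequence} if for each $c>0$ there are $S,\gamma,\delta>0$ such that
\begin{equation}\label{moll}
\|\theta_n\|_{\{|x|\geq c\},\gamma}\leq Se^{-M(\delta n)},\qquad n\in\N.
\end{equation}
This covers all the $\{M_p\}$-mollifier sequences of \cite{DVV}, where further bounds on the derivatives of $\chi_n$ are imposed. For completeness we give an example, a variant of \cite[Lemma 5.3]{DVV}.

\begin{lemma}
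Mollifier sequences exist.
\end{lemma}
\begin{proof}
Take an even $\chi\in\mathcal D(\R^d)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-3,3]^d$. Let $\chi_n$ be the convolution of $\chi$ with $n$ copies of the uniform probability measure on $[-1/n,1/n]^d$. For large $r$ these functions are as required, and
$$
\theta_n(z)=n^d(\mathcal F^{-1}\chi)(nz)\,s(z)^n,\qquad s(z)=\prod_{j=1}^d\frac{\sin z_j}{z_j}.
$$
Hence $|\theta_n(z)|\leq Cn^d(e^{r|\operatorname{Im}z|}|s(z)|)^n$ on $\C^d$. The supremum of $|s(x)|$ over real $|x|\geq c/2$ is less than $1$, and $\nabla s$ is bounded for $|\operatorname{Im}z|\leq1$. So there is $\tau>0$ such that $|\theta_n(z)|\leq Ce^{-\tau n}$ for $|\operatorname{Re}z|\geq c/2$ and $|\operatorname{Im}z|\leq\tau$. Cauchy's inequalities give \eqref{moll}, since $\alpha!\leq C_0h_0^{|\alpha|}M_\alpha$ and $e^{M(t)}\leq C_0e^{h_0t}$ by $(NE)$.
\end{proof}

From now on $(\theta_n)_n$ is an arbitrary fixed mollifier sequence. It is bounded in $L^1(\R^d)$, because $(\mathcal F^{-1}\chi_n)_n$ is bounded in the Schwartz space. Fourier inversion shows that
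\begin{equation}\label{reproduce}
\theta_n\ast\theta_m=\theta_n,\qquad m\geq rn,
\end{equation}
and that $|\theta_n^{(\alpha)}|\leq(rn)^{d+|\alpha|}$ on $\R^d$. The latter gives
\begin{equation}\label{band}
\|\theta_n^{(\alpha)}\|_{\R^d,h}\leq(rn)^{d+|\alpha|}e^{M(rn/h)},\qquad h>0.
\end{equation}
For $\psi\in L^1(\R^d)$, \eqref{moll} implies
\begin{equation}\label{far}
\|\psi\ast\theta_n\|_{X,\gamma}\leq S\|\psi\|_{L^1}e^{-M(\delta n)}\qquad\mbox{if }\dist(X,\supp\psi)\geq c.
\end{equation}
It will be important that $S,\gamma,\delta$ depend on $c$ only.

For $f\in\Ed(\R^d)$ put $(f\ast\theta_n)(x)=\langle f,\theta_n(x-\cdot)\rangle$. By \eqref{band}, $x\mapsto\theta_n(x-\cdot)$ is a bounded smooth mapping into the Banach space defined by $\|\cdot\|_{\R^d,1}$, on which $f$ is continuous. We may thus differentiate and integrate under the bracket. In particular,
\begin{equation}\label{fubini}
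\int_{\R^d}(f\ast\theta_n)\psi\dx=\langle f,\psi\ast\theta_n\rangle,\qquad\psi\in L^1(\R^d).
\end{equation}

\begin{lemma}\label{growth}
Let $f\in\Ed[K]$.
\begin{enumerate}
\item[$(i)$] For every $\lambda>0$ there is $h>0$ with $\|f\ast\theta_n\|_{\R^d,h}\leq Ce^{M(\lambda n)}$.
\item[$(ii)$] If $\dist(X,K)>0$, there are $h,\delta>0$ with $\|f\ast\theta_n\|_{X,h}\leq Ce^{-M(\delta n)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$ By \eqref{carrier}, \eqref{band}, and \eqref{M2}, we have for each $h>0$
$$
\|f\ast\theta_n\|_{\R^d,h}\leq C(rn)^de^{2M(rn/h)}\leq Ce^{M(H^2rn/h)}.
$$
Take $h=H^2r/\lambda$.

$(ii)$ Choose a compact neighborhood $L$ of $K$ and $c>0$ with $\dist(X,L)\geq c$. For $x\in X$, \eqref{carrier}, \eqref{rules}, and \eqref{moll} give
\[
|(f\ast\theta_n)^{(\alpha)}(x)|\leq C\|\theta_n^{(\alpha)}\|_{x-L,H\gamma}\leq CAS(H\gamma)^{|\alpha|}M_\alpha e^{-M(\delta n)}.\qedhere
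\]
\end{proof}

Here is the key estimate. In its proof the cut-off function is chosen after the order of differentiation, so that all derivatives are handled at once.

\begin{proposition}\label{approx}
Let $U\subseteq\R^d$ be open and bounded, $K\Subset U$, and $h>0$. There are $C,k,\varepsilon>0$ such that
$$
\|\psi\ast\theta_n-\psi\|_{K,k}\leq C\big(\|\psi\|_{U,h}+\|\psi\|_{L^1}\big)e^{-M(\varepsilon n)},\qquad n\in\N,
$$
for all $\psi\in L^1(\R^d)$ that are smooth on $U$.
\end{proposition}
\begin{proof}
We may assume that $\|\psi\|_{U,h}+\|\psi\|_{L^1}=1$. Pick $c>0$ with $K+\overline B(0,3c)\subset U$, and a nonnegative $\rho\in\mathcal D(B(0,c))$ with integral $1$. For $q\in\N$ let $\kappa_q$ be the convolution of the characteristic function of $K+\overline B(0,2c)$ with $q$ copies of $q^d\rho(q\,\cdot)$. Then $\kappa_q\in\mathcal D(U)$, $0\leq\kappa_q\leq1$, and $\kappa_q=1$ on $K+B(0,c)$.

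Put $b_0=\max_j\|\partial_j\rho\|_{L^1}$. Placing each derivative on a different factor and using $q^l\leq e^ql!$, we get
$$
|\partial_j^l\kappa_q|\leq(b_0q)^l\leq C_0e^q(b_0h_0)^lM_l,\qquad 0\leq l\leq q.
$$
Leibniz' rule gives $|\partial_j^q(\kappa_q\psi)|\leq C_0e^q(b_0h_0+h)^qM_q$. With $b=e\sqrt d(b_0h_0+h)$ it follows that
$$
|\xi|^q|\widehat{\kappa_q\psi}(\xi)|\leq C_0|U|b^qM_q,\qquad\xi\in\R^d.
$$
On $K+B(0,c)$ we have
$$
\psi\ast\theta_n-\psi=((1-\kappa_q)\psi)\ast\theta_n+\big((\kappa_q\psi)\ast\theta_n-\kappa_q\psi\big).
$$
Let $\alpha\in\N_0^d$ and $p\in\N_0$, and take $q=|\alpha|+p+d+1$. Apply \eqref{far} to the first term and Fourier inversion to the second. Since $M_q\leq A^2H^{2q}M_{d+1}M_\alpha M_p$, we obtain on $K$
\begin{align*}
|(\psi\ast\theta_n-\psi)^{(\alpha)}|
&\leq S\gamma^{|\alpha|}M_\alpha e^{-M(\delta n)}+C_0|U|b^qM_q\int_{|\xi|\geq n}|\xi|^{-p-d-1}\dxi\\
&\leq S\gamma^{|\alpha|}M_\alpha e^{-M(\delta n)}+C(bH^2)^{|\alpha|}M_\alpha\Big(\frac{bH^2}{n}\Big)^pM_p,
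\end{align*}
with $C$ independent of $\psi,\alpha,p,n$. The left-hand side does not involve $p$, and the infimum of $(bH^2/n)^pM_p$ over $p$ is $e^{-M(n/(bH^2))}$. The assertion follows with $k=\max\{\gamma,bH^2\}$ and $\varepsilon=\min\{\delta,1/(bH^2)\}$.
\end{proof}

\section{The sheaf of generalized functions of class $\{M_p\}$}\label{sect-sheaf}
We next recall the algebras of \cite{DVV} and show how to patch their elements. A sequence $(f_n)_n$ in $\E(\Omega)$ is \emph{moderate} on $\Omega$ if
$$
(\forall K\Subset\Omega)(\forall\lambda>0)(\exists h>0)\qquad\sup_n\|f_n\|_{K,h}e^{-M(\lambda n)}<\infty,
$$
and \emph{negligible} on $\Omega$ if
$$
(\forall K\Subset\Omega)(\exists\lambda>0)(\exists h>0)\qquad\sup_n\|f_n\|_{K,h}e^{M(\lambda n)}<\infty.
$$
By \eqref{M2} and \eqref{rules}, the moderate sequences form an algebra in which the negligible ones are an ideal. The quotient is $\G(\Omega)$, and $[(f_n)_n]$ denotes the class of $(f_n)_n$. Constant sequences give the algebra embedding $\sigma_\Omega:\E(\Omega)\to\G(\Omega)$. Restrictions and, by \eqref{PD}, ultradifferential operators of class $\{M_p\}$ act termwise on $\G(\Omega)$ and commute with each other.

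\begin{theorem}\label{sheaf}
$\G$ is a sheaf of differential algebras on $\R^d$, on which ultradifferential operators of class $\{M_p\}$ act as sheaf morphisms.
\end{theorem}
\begin{proof}
Let $\{\Omega_i\}_{i\in I}$ be an open covering of $\Omega$. Every compact subset of $\Omega$ is a finite union of compact subsets of the $\Omega_i$. So being moderate and being negligible are local properties, and only the existence of patchings needs proof. Let $(f_{i,n})_n$ be moderate on $\Omega_i$, with $(f_{i,n}-f_{i',n})_n$ negligible on $\Omega_i\cap\Omega_{i'}$ for all $i,i'$. We must find $(f_n)_n$, moderate on $\Omega$, such that $(f_n-f_{i,n})_n$ is negligible on $\Omega_i$ for all $i$.

STEP I: \emph{Definition of $f_n$.} Choose a locally finite open covering $\{U_j\}_{j\in\N}$ of $\Omega$ such that $|U_j|\leq1$ and $\overline{U_j}\Subset\Omega_{i(j)}$ for some $i(j)\in I$. Choose nonnegative $\phi_j\in\mathcal D(U_j)$ with $\sum_j\phi_j=1$ on $\Omega$, and compact neighborhoods $K_j\subset U_j$ of $\supp\phi_j$. Let $\psi_{j,n}$ equal $f_{i(j),n}$ on $U_j$ and $0$ elsewhere. There are $h_j>0$ and $C_j\geq1$ such that
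$$
\|\psi_{j,n}\|_{U_j,h_j}+\|\psi_{j,n}\|_{L^1}\leq C_je^{M(n)},\qquad n\in\N.
$$
Let $k_j,\varepsilon_j$ be given by Proposition \ref{approx} for $U_j,K_j,h_j$. Fix integers $N_j\geq\max\{H/\varepsilon_j,2^jC_j\}$ and set
\begin{equation}\label{patch}
\eta_{j,n}=\phi_j\ast\theta_n,\qquad g_{j,n}=\psi_{j,n}\ast\theta_{N_jn},\qquad f_n=\sum_{j=1}^\infty\eta_{j,n}\,g_{j,n}.
\end{equation}
For fixed $j$, Lemma \ref{growth}$(i)$ shows that $(\eta_{j,n})_n$ is moderate on $\R^d$. The same is true of $(g_{j,n})_n$. Indeed, given $\lambda>0$, that lemma for the Dirac measure and the parameter $\lambda/N_j$ provides $h$ with
$$
\|g_{j,n}\|_{\R^d,h}\leq\|\psi_{j,n}\|_{L^1}\|\theta_{N_jn}\|_{\R^d,h}\leq Ce^{2M(\lambda n)}\leq Ce^{M(H\lambda n)}.
$$

STEP II: \emph{The series converges and $(f_n)_n$ is moderate.} Let $V$ be open with $\overline V\Subset\Omega$. Choose $c>0$ with $\overline V+\overline B(0,c)\subset\Omega$, and let $S,\gamma,\delta$ correspond to $c$ in \eqref{moll}. There is $J$ such that $\dist(V,U_j)\geq c$ and $\delta N_j\geq H$ for all $j>J$. For these $j$ put $t=\delta N_jn/H\geq n$. From \eqref{far}, \eqref{M2}, and $e^{M(t)}\geq t/M_1$ we get
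$$
\|g_{j,n}\|_{V,\gamma}\leq SC_je^{M(n)-M(Ht)}\leq ASC_je^{-M(t)}\leq\frac{ASHM_1}{\delta}\,2^{-j}.
$$
Moreover, $\|\eta_{j,n}\|_{V,\gamma}\leq Se^{-M(\delta n)}$ by \eqref{far}. Hence, by \eqref{rules},
\begin{equation}\label{tail}
\sum_{j>J}\|\eta_{j,n}\,g_{j,n}\|_{V,2\gamma}\leq Ce^{-M(\delta n)}.
\end{equation}
As $V$ is arbitrary, \eqref{patch} defines functions $f_n\in\E(\Omega)$. On each $V$, the sequence $(f_n)_n$ is a sum of $J$ moderate sequences and a negligible one. So it is moderate on $\Omega$.

STEP III: \emph{$(f_n-f_{i,n})_n$ is negligible on $\Omega_i$.} It suffices to work on $V\cap\Omega_i$, with $V$ and $J$ as above. There
$$
f_n-f_{i,n}=\sum_{j\leq J}\eta_{j,n}(g_{j,n}-f_{i,n})+\Big(\sum_{j\leq J}\eta_{j,n}-1\Big)f_{i,n}+\sum_{j>J}\eta_{j,n}\,g_{j,n}.
$$
The last term is negligible by \eqref{tail}. The middle term is negligible by Proposition \ref{approx}, applied to the function $\sum_{j\leq J}\phi_j$, which equals $1$ on $V$. Finally, fix $j\leq J$. Since $\varepsilon_jN_j\geq H$, Proposition \ref{approx} gives
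$$
\|g_{j,n}-f_{i(j),n}\|_{K_j,k_j}\leq Ce^{M(n)-M(Hn)}\leq Ce^{-M(n)}.
$$
Thus $(g_{j,n}-f_{i,n})_n$ is negligible on $\Omega_i\cap\operatorname{int}K_j$, while $(\eta_{j,n})_n$ is negligible on $\Omega_i\setminus\supp\phi_j$ by \eqref{far}. These two open sets cover $\Omega_i$ and both sequences are moderate on $\Omega_i$. Their product is therefore negligible on $\Omega_i$.
\end{proof}

\section{Embedding of infrahyperfunctions}\label{sect-emb}
We first treat compactly supported sections and then pass to arbitrary ones by means of Theorem \ref{sheaf}. By Lemma \ref{growth}$(i)$ there is a linear mapping
$$
\iota_c:\Ed(\R^d)\to\G(\R^d),\qquad\iota_c(f)=[(f\ast\theta_n)_n].
$$

\begin{proposition}\label{support}
A compact set $K$ is a carrier of $f\in\Ed(\R^d)$ if and only if $(f\ast\theta_n)_n$ is negligible on $\R^d\setminus K$. Consequently, $\supp\iota_c(f)=\supp f$.
\end{proposition}
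\begin{proof}
Necessity is Lemma \ref{growth}$(ii)$. Conversely, assume that $(f\ast\theta_n)_n$ is negligible on $\R^d\setminus K$. Let $L$ be a regular compact neighborhood of $K$, and $K'\subset\operatorname{int}L$ another compact neighborhood of $K$. Set
$$
u_n=f\ast\theta_{r(n+1)}-f\ast\theta_{rn}.
$$
For every $\lambda>0$ and some $\mu>0$ we have
$$
\sup_{\R^d}|u_n|\leq C_\lambda e^{M(\lambda n)},\qquad\sup_{\R^d\setminus K'}|u_n|\leq Ce^{-M(\mu n)}.
$$
The first bound comes from Lemma \ref{growth}$(i)$. The second follows from Lemma \ref{growth}$(ii)$ outside a large ball, and from the assumption inside that ball.

Let $h>0$ and $\varphi\in\mathcal E^{M_p,h}(L)$, and let $\psi\in L^1(\R^d)$ be the extension of $\varphi$ by zero. By \eqref{fubini} and \eqref{reproduce},
$$
\int_{\R^d}u_n\,(\psi\ast\theta_n)\dx=\langle f,\psi\ast\theta_n\ast(\theta_{r(n+1)}-\theta_{rn})\rangle=0.
$$
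We may therefore subtract $\psi\ast\theta_n$ from $\psi$ when integrating against $u_n$. On $K'$ we use Proposition \ref{approx} with $U=\operatorname{int}L$, and off $K'$ we use $\|\psi-\psi\ast\theta_n\|_{L^1}\leq C\|\psi\|_{L^1}$. This gives
$$
\Big|\int_Lu_n\varphi\dx\Big|=\Big|\int_{\R^d}u_n\,(\psi-\psi\ast\theta_n)\dx\Big|
\leq C\|\varphi\|_{L,h}\big(C_\lambda e^{M(\lambda n)-M(\varepsilon n)}+e^{-M(\mu n)}\big),
$$
where $C$ and $\varepsilon$ do not depend on $\varphi$ or $\lambda$. For $\lambda=\varepsilon/H$ the right-hand side is summable in $n$, by \eqref{M2}. Hence
$$
F(\varphi):=\lim_{n\to\infty}\int_L(f\ast\theta_{rn})\varphi\dx=\int_L(f\ast\theta_r)\varphi\dx+\sum_{n=1}^\infty\int_Lu_n\varphi\dx
$$
exists and is a bounded linear form on $\mathcal E^{M_p,h}(L)$, for all $L$ and $h$.

Since $f\ast\theta_n\to0$ locally uniformly off $K$, the value $F(\varphi)$ depends only on the germ of $\varphi$ on $K$ and not on $L$. Thus $F\in\Ed[K]$ (and $F=0$ if $K=\emptyset$). For $\varphi\in\E(\R^d)$, take as $L$ a closed ball whose interior contains $K$ and a carrier of $f$. Then \eqref{fubini}, Proposition \ref{approx}, and \eqref{carrier} yield
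$$
F(\varphi)=\lim_{n\to\infty}\langle f,(\mathbf 1_L\varphi)\ast\theta_{rn}\rangle=\langle f,\varphi\rangle.
$$
So $K$ is a carrier of $f$. For the last assertion, apply the equivalence first to $K=\supp f$ and then to $K=\supp\iota_c(f)$.
\end{proof}

We arrive at the main result. It is \cite[Thm.\ 5.8]{DVV} with the hypothesis $(M.2)^*$ removed.

\begin{theorem}\label{main}
Assume $(M.1)$, $(M.2)$, $(QA)$, and $(NE)$, and let $\iota_c$ be defined by any mollifier sequence. Exactly one sheaf morphism $\iota:\B\to\G$ satisfies, for all open $\Omega\subseteq\R^d$,
\begin{enumerate}
\item[$(i)$] $\iota_\Omega(f)=\iota_c(f)_{|\Omega}$ for $f\in\Ed(\Omega)$.
\end{enumerate}
This morphism is injective and has the following further properties:
\begin{enumerate}
\item[$(ii)$] $\iota_\Omega\circ P(D)=P(D)\circ\iota_\Omega$ for each ultradifferential operator $P(D)$ of class $\{M_p\}$.
\item[$(iii)$] $\iota_\Omega=\sigma_\Omega$ on $\E(\Omega)$. In particular, $\iota_\Omega(fg)=\iota_\Omega(f)\iota_\Omega(g)$ for $f,g\in\E(\Omega)$.
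\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{support}, a functional $g\in\Ed(\R^d)$ vanishes on an open set if and only if $\iota_c(g)$ does. Let $f\in\B(\Omega)$. If $g$ and $g'$ represent $f$ on bounded open sets $U$ and $U'$, it follows that $\iota_c(g)=\iota_c(g')$ on $U\cap U'$. Theorem \ref{sheaf} thus provides a unique $\iota_\Omega(f)\in\G(\Omega)$ such that
\begin{equation}\label{local}
\iota_\Omega(f)_{|U}=\iota_c(g)_{|U}\qquad\mbox{whenever $g$ represents $f$ on $U$.}
\end{equation}
By \eqref{local}, the mappings $\iota_\Omega$ are linear, commute with restrictions, and satisfy $(i)$. Any sheaf morphism with property $(i)$ obeys \eqref{local}, so $\iota$ is unique. If $\iota_\Omega(f)=0$, then $\iota_c(g)_{|U}=0$ in \eqref{local}. Hence $f_{|U}=g_{|U}=0$ for all $U$, that is, $f=0$.

For $(ii)$, note that $P(D)g$ represents $P(D)f$ on $U$ whenever $g$ represents $f$ there. The series $\sum_\alpha a_\alpha D^\alpha\theta_n$ converges in the norm $\|\cdot\|_{\R^d,1}$ by \eqref{band}, so $(P(D)g)\ast\theta_n=P(D)(g\ast\theta_n)$. Now apply \eqref{local}.

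For $(iii)$, let $f\in\E(\Omega)$ and let $U$ be open with $\overline U\Subset\Omega$. Take $\kappa\in\mathcal D(\Omega)$ equal to $1$ on $U$. Then $\kappa f$ represents $f$ on $U$, and $((\kappa f)\ast\theta_n-f)_n$ is negligible on $U$ by Proposition \ref{approx}. So $\iota_\Omega(f)$ and $\sigma_\Omega(f)$ agree on every such $U$, and hence on $\Omega$.
\end{proof}

We close with two observations that are not needed for the proof.

\begin{remark}
The softness of $\G$ is now a consequence of the embedding. If $(\phi_j)_j$ is a locally finite partition of unity in $\mathcal D(\R^d)$, then the sections $\iota_c(\phi_j)$ have the same supports as the $\phi_j$ and sum to $\iota_{\R^d}(1)=1$. So $\G$ is fine, and therefore soft.
\end{remark}

\begin{remark}
The role of $(M.2)^*$ in \cite{DVV} is to make $M$ a Braun--Meise--Taylor weight function (cf.\ \cite[Thm.\ 14]{BMM}), which requires $M(2t)=O(M(t))$. This does not follow from our assumptions. Let $p_1=1$, $p_{k+1}=2k^2p_k$, and
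$$
m_p=\min\big\{p_{k+1},\max\{p,p^2/(2p_k)\}\big\},\qquad p_k\leq p\leq p_{k+1}.
$$
Then $m_p$ is nondecreasing, $m_p/p^2$ is nonincreasing, $m_p\geq p$, and $m_p=p$ for $p_k\leq p\leq2p_k$. These four facts give $(M.1)$, $(M.2)$, $(NE)$, and $(QA)$, respectively. However, the formula $M(t)=\sum_p\log^+(t/m_p)$ shows that $M(p_{k+1})\leq4kp_k$, whereas $M(2p_{k+1})\geq2k^2p_k\log2$.
\end{remark}

\end{document}
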